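\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}{Definition}
\numberwithin{figure}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\disagree}{disagree}

\title{Local Correlation Clustering by Contracting Crowded Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Correlation Clustering, the edges of a weighted graph are marked ``similar'' or ``dissimilar'', and we look for a
clustering that respects the marks. The $\ell_q$ objective charges each vertex the weight of the violated edges at that
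vertex and takes the $\ell_q$ norm of the charges. Kalhan, Makarychev and Zhou (NeurIPS '19) gave an
$O(n^{\frac12-\frac1{2q}}\log^{\frac12+\frac1{2q}}n)$ approximation for arbitrary graphs. We give a short,
self-contained proof of their theorem. After contracting at most $\sqrt n$ small balls in the fractional solution, we
round it as we would for $q=1$, and one application of H\"older's inequality bounds the cost. The same proof lowers the
logarithmic factor to $\log^{1/q}n$ and yields a deterministic algorithm.
\end{abstract}

\section{Introduction}

Pairwise judgments of similarity are rarely consistent, so any grouping of the items must overrule some of them.
Correlation Clustering, due to \citet*{BBC04}, asks for a grouping that overrules as little as possible. The classical
objective is the total weight of the overruled pairs. It pays no attention to how the errors are distributed, and a few
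items may bear all of them. For this reason, \citet*{PM16} proposed to record the error at each vertex and to minimize
a function of the resulting vector, such as its $\ell_q$ norm. The case $q=1$ is the classical problem, and $q=\infty$
measures the worst vertex.

For arbitrary weighted graphs on $n$ vertices, the main theorem of \citet*{KMZ19} is a randomized polynomial-time
$O(n^{\frac12-\frac1{2q}}\log^{\frac12+\frac1{2q}}n)$ approximation for every $q\ge1$. Their algorithm rounds a metric
obtained from a convex program. The obstacle is that one vertex may have many very short edges, which the program pays
almost nothing for, and the rounding may cut all of them at once. To overcome it, they draw a padded decomposition,
count the points near its boundary, and reject it if the count is large. They condition on acceptance and estimate the
moments for long and short edges separately. The experiment is repeated $\lceil\log_2 n\rceil$ times, and a second
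partitioning algorithm takes over if every attempt fails.

\medskip
\textbf{Our contributions.} We give a simpler proof, which also gives a slightly stronger statement.

\begin{theorem}\label{thm:main}
For every $q\in[1,\infty]$, Correlation Clustering with the $\ell_q$ objective on arbitrary weighted graphs has a
polynomial-time $O(n^{\frac12-\frac1{2q}}\log^{\frac1q}n)$ approximation algorithm. The hidden constant is absolute,
and the algorithm can be made deterministic.
\end{theorem}

Since $\frac1q\le\frac12+\frac1{2q}$, this implies the theorem of \citet{KMZ19} and improves it for all $q>1$.

The idea is to remove the obstacle from the metric before rounding. Call a ball of radius about $1/\sqrt n$
\emph{crowded} if it holds more than $\sqrt n$ points. There is room for at most $\sqrt n$ disjoint crowded balls, so
we can shrink every crowded ball to a point while changing distances by only a small additive constant. From then on, a
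ball of this radius either has few points or cannot be split. The rounding only has to separate each \emph{pair} with
small probability, as in the case $q=1$. There is no bad event, so the proof needs no padding guarantee, boundary
count, conditioning, repetition or second algorithm.

Section~\ref{sec:prelim} recalls the classical rounding, with its proof, and Section~\ref{sec:relax} recalls the
relaxation. The new argument is in Section~\ref{sec:main}. Appendix~\ref{app:impl} treats numerical precision, large
$q$ and derandomization. Appendix~\ref{app:plain}, which the main proof does not use, shows that without contraction
our estimate still gives the original ratio of \citet{KMZ19}.

\medskip
\textbf{Previous work.} On arbitrary graphs, \citet*{CGW03} and \citet*{DEFI06} obtained an $O(\log n)$ approximation
for $q=1$, and \citet*{CGS17} obtained an $O(\sqrt n)$ approximation for $q=\infty$. These remain the best known ratios
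(see, e.g., \citet{RSDON26}), and Theorem~\ref{thm:main} matches both. For intermediate $q$, we know of no earlier
proof other than that of \citet{KMZ19}, who also showed that their relaxation has integrality gap
$\Omega(n^{\frac12-\frac1{2q}})$.

Several of our ingredients are borrowed. The relaxation is from \citet{KMZ19}, and the rounding is that of
\citet*{CKR04}. The goal of cutting only $O(\sqrt n)$ edges of length below $1/\sqrt n$ at each vertex comes from
\citet{CGS17}, who reach it by cutting along thin layers. Our use of H\"older's inequality merges the long-edge and
short-edge estimates of \citet{KMZ19}. \citet*{JKMM21} likewise combine a worst-case bound with a bound in expectation,
for complete graphs with restricted weights. We choose the balls as in the Vitali covering lemma, and counting disjoint
large neighborhoods is familiar from bounds on the diameter of a graph in terms of its minimum degree \citep{EPPT89}.
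To our knowledge, the new step is to contract these balls and thereby reduce $\ell_q$ rounding to $\ell_1$ rounding.

\section{Preliminaries}\label{sec:prelim}

An instance is a graph on a set $V$ of $n\ge2$ vertices. Its edge set $E$ is divided into positive edges $E^+$ and
negative edges $E^-$, with weights $w_{uv}>0$. Given a partition $\cP$ of $V$, write $\cP(u)$ for the cluster of $u$.
An edge \emph{disagrees} with $\cP$ if it is positive and joins two clusters, or if it is negative and lies inside one.
Let
$$D_u=\{v:(u,v)\in E\text{ disagrees with }\cP\},\qquad \disagree_u(\cP)=\sum_{v\in D_u}w_{uv}.$$

\begin{definition}
Correlation Clustering with the $\ell_q$ objective is the problem of minimizing $\|\disagree(\cP)\|_q$ over all
partitions $\cP$ of $V$. We write $\OPT$ for the minimum.
\end{definition}

Our metrics may put distinct points at distance $0$. We let $\Ball(u,\rho)=\{v:d(u,v)\le\rho\}$ and
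$H_n=1+\frac12+\dots+\frac1n=O(\log n)$.

\begin{definition}[CKR partition]
Given a metric space $(V,d)$, choose $r\in[0,1/4]$ and an ordering of $V$, uniformly and independently. Assign each
point $u$ to the earliest point of $\Ball(u,r)$, called its center. Points with the same center form a cluster.
\end{definition}

\begin{lemma}[\citet{CKR04}]\label{lem:ckr}
A CKR partition $\cP$ always has clusters of diameter at most $1/2$ and never separates points at distance $0$. For all
$u,v\in V$, we have $\Pr(\cP(u)\ne\cP(v))\le4H_n\,d(u,v)$.
\end{lemma}
\begin{proof}
The first sentence is immediate from the definition. Let $S=\{u,v\}$. Name the points $s_1,\dots,s_n$ so that the
distances $\delta_i=\min_{t\in S}d(s_i,t)$ are nondecreasing. Let $s_i$ be the earliest point in the random ordering
with $\delta_i\le r$. Then $s_i$ precedes $s_1,\dots,s_{i-1}$. If $S$ is split, some point of $S$ is farther than $r$
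from $s_i$, so $\delta_i\le r<\delta_i+\diam S$. For a fixed $i$, these conditions on the ordering and on $r$ are
independent, and their probabilities are $1/i$ and at most $4\diam S$. Now sum over $i$.
\end{proof}

\section{Convex Relaxation}\label{sec:relax}

Let $q<\infty$. Figure~\ref{fig:P} shows the relaxation of \citet{KMZ19}, except that we add the two terms of their
objective instead of taking the larger one. The quantity $c_{uv}$ is the fractional disagreement of the edge $(u,v)$.

\begin{figure}[ht]
$$
\begin{array}{lll}
\text{minimize}&\displaystyle\Phi(x)=\sum_{u\in V}\big(y_u^q+z_u\big)&\text{(P)}\\[14pt]
\text{subject to}&x\text{ is a metric on $V$ with values in }[0,1],\\[4pt]
&c_{uv}=x_{uv}\text{ for }(u,v)\in E^+,\qquad c_{uv}=1-x_{uv}\text{ for }(u,v)\in E^-,\\[4pt]
&\displaystyle y_u=\sum_{v:(u,v)\in E}w_{uv}c_{uv},\qquad z_u=\sum_{v:(u,v)\in E}w_{uv}^q\,c_{uv}
\qquad\text{for }u\in V.
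\end{array}
$$
\caption{The convex program.}\label{fig:P}
\end{figure}

The constraints are linear and $\Phi$ is convex. Take an optimal partition $\cP$, and let $x_{uv}$ be $0$ within
clusters and $1$ between them. Then $y_u=\disagree_u(\cP)$ and $z_u=\sum_{v\in D_u}w_{uv}^q\le y_u^q$. Hence the value
of (P) is at most $2\,\OPT^q$. Allowing for numerical error, we will use a feasible $x$ with
\begin{equation}\label{eq:relax}
\Phi(x)\le3\,\OPT^q.
\end{equation}

\section{Correlation Clustering on Arbitrary Graphs}\label{sec:main}

This section proves the following rounding guarantee.

\begin{theorem}\label{thm:round}
Let $1\le q<\infty$. Given a feasible solution $x$ of (P), we can sample in polynomial time a partition $\cP$ with
$$\bE\big[\|\disagree(\cP)\|_q^q\big]\le(25\sqrt n)^{q-1}\cdot4H_n\,\Phi(x).$$
\end{theorem}

Together with \eqref{eq:relax} and Jensen's inequality, this gives the ratio claimed in Theorem~\ref{thm:main}:
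\begin{equation}\label{eq:ratio}
\bE\big[\|\disagree(\cP)\|_q\big]\le25\,n^{\frac12-\frac1{2q}}H_n^{\frac1q}\cdot\OPT.
\end{equation}

\subsection{Algorithm for Contracting and Partitioning a Metric}

Set $\eps=1/(24\sqrt n)$. We need a partition with the usual two properties and one more, property (c) below.

\begin{theorem}\label{thm:partition}
Given a metric space $(V,d)$ on $n$ points, we can sample in polynomial time a partition $\cP$ such that
\begin{enumerate}
\item[(a)] every cluster always has diameter at most $3/4$;
\item[(b)] $\Pr(\cP(u)\ne\cP(v))\le4H_n\,d(u,v)$ for all $u,v$;
\item[(c)] always, $|\Ball(u,\eps)\setminus\cP(u)|\le\sqrt n$ for all $u$.
\end{enumerate}
\end{theorem}

\begin{definition}
A ball $\Ball(u,\eps)$ is \emph{crowded} if it has more than $\sqrt n$ points. To \emph{contract} a set $S$, view the
metric as a complete graph with edge lengths, reset the lengths inside $S$ to $0$, and take shortest-path distances.
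\end{definition}

The algorithm is given in Figure~\ref{fig:alg}. All balls in this section refer to the input metric $d$.

\begin{figure}[ht]
\hrule\medskip
\noindent\textbf{Input:} a metric space $(V,d)$.\qquad\textbf{Output:} a partition $\cP$ of $V$.
\begin{enumerate}
\item Greedily choose a maximal family of disjoint crowded balls $\Ball(u_1,\eps),\dots,\Ball(u_k,\eps)$.
\item Contract the sets $S_i=\Ball(u_i,3\eps)$ one after another. Call the resulting metric $d'$.
\item Return a CKR partition of $(V,d')$.
\end{enumerate}
\hrule
\caption{The rounding algorithm.}\label{fig:alg}
\end{figure}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Contracting a set $S$ increases no distance, and it decreases each distance by at most $\diam S$. Indeed, a shortest
path can jump from its first point in $S$ to its last, so it needs at most one edge whose length was reset. Each $S_i$
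has diameter at most $6\eps$ when its turn comes. Also $k\le\sqrt n$, since the chosen balls are disjoint and crowded.
As $6\eps\sqrt n=1/4$, we get
$$d(u,v)-1/4\le d'(u,v)\le d(u,v)\qquad\text{for all }u,v.$$
Properties (a) and (b) now follow from Lemma~\ref{lem:ckr}.

Property (c) is trivial if $\Ball(u,\eps)$ is not crowded. If it is crowded, then by maximality it meets some
$\Ball(u_i,\eps)$, so it is contained in $S_i$. Its points are therefore at $d'$-distance $0$ from $u$, and all of them
lie in $\cP(u)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:round}}\label{sec:proof}

\begin{proof}
Apply Theorem~\ref{thm:partition} to the metric $d(u,v)=x_{uv}$. By (a), a negative edge can disagree only if
$c_{uv}\ge1/4$. Together with (b) for positive edges, this shows that
\begin{equation}\label{eq:edge}
\Pr(v\in D_u)\le4H_n\,c_{uv}\qquad\text{for every }(u,v)\in E.
\end{equation}

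Fix a vertex $u$ and put $a_{uv}=\max(y_u,w_{uv})$ for each neighbor $v$. We claim that, always,
\begin{equation}\label{eq:count}
\sum_{v\in D_u}\frac{w_{uv}}{a_{uv}}\le\sqrt n+\frac1\eps=25\sqrt n.
\end{equation}
A disagreeing edge with $c_{uv}\le\eps$ must be positive, so $v\in\Ball(u,\eps)\setminus\cP(u)$. By (c), there are at
most $\sqrt n$ such terms, and each is at most $1$. If $c_{uv}>\eps$, then $y_u>0$ and the term is at most
$w_{uv}c_{uv}/(\eps y_u)$. By the definition of $y_u$, these terms add up to at most $1/\eps$. This proves
\eqref{eq:count}.

H\"older's inequality gives
$$\Big(\sum_{v\in D_u}w_{uv}\Big)^q\le
\Big(\sum_{v\in D_u}\frac{w_{uv}}{a_{uv}}\Big)^{q-1}\sum_{v\in D_u}w_{uv}a_{uv}^{q-1}.$$
We insert \eqref{eq:count} and sum over $u$ to obtain
\begin{equation}\label{eq:linear}
\|\disagree(\cP)\|_q^q\le(25\sqrt n)^{q-1}\,T,\qquad\text{where }T=\sum_{u\in V}\sum_{v\in D_u}w_{uv}a_{uv}^{q-1}.
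\end{equation}
The numbers $a_{uv}$ do not depend on $\cP$, so $T$ is an $\ell_1$ objective with modified weights. By \eqref{eq:edge},
\begin{equation}\label{eq:T}
\bE[T]\le4H_n\sum_{u\in V}\sum_{v:(u,v)\in E}c_{uv}w_{uv}\big(y_u^{q-1}+w_{uv}^{q-1}\big)
=4H_n\sum_{u\in V}\big(y_u^q+z_u\big)=4H_n\,\Phi(x).
\end{equation}
Inequalities \eqref{eq:linear} and \eqref{eq:T} prove the theorem.
\end{proof}

The rounding looks only at the metric, and not at the edges, the weights or $q$. Moreover, when all edges are positive,
the proof does not use the bound $x_{uv}\le1$. Applying it to $x=3d/(4\Delta)$ therefore also recovers the theorem of
\citet{KMZ19} on partitioning a metric space into pieces of diameter at most $\Delta$, with the logarithmic factor
reduced to $\log^{1/q}n$.

\appendix

\section{Implementation and Derandomization}\label{app:impl}

\textbf{Large $q$.} Let $p=\lceil\log_2n\rceil$. For $p<q\le\infty$ and $\xi\in\mathbb R^V$, we have
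$\|\xi\|_q\le\|\xi\|_p\le n^{1/p}\|\xi\|_\infty\le2\|\xi\|_q$. So running the algorithm with exponent $p$ loses only a
factor of $2$. Since $H_n^{1/p}\le2$, bound \eqref{eq:ratio} gives a ratio of at most $100\sqrt n$, and
$\sqrt n\le\sqrt2\,n^{\frac12-\frac1{2q}}$ in this range. We may therefore assume that $q\le p$.

\medskip\noindent
\textbf{Solving (P).} Scale the weights to integers. If no negative edge lies inside a connected component of
$(V,E^+)$, output these components, at cost $0$. Otherwise $\OPT\ge1$, so \eqref{eq:relax} only asks us to solve (P)
with additive error $1$. The feasible set is an explicit polytope containing the cube $[1/2,1]^{\binom n2}$. As
$q\le p$, the convex function $\Phi$ is at most exponential in the input size and can be evaluated to polynomially many
bits in polynomial time. Hence the ellipsoid method \citep{GLS88} finds such a solution in polynomial time.

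\medskip\noindent
\textbf{Derandomization.} Inequality \eqref{eq:linear} holds for every radius and every ordering, so it suffices to
find one outcome with $T\le\bE[T]$. We try each radius $r\le1/4$ that occurs as a value of $d'$, including $0$. Other
radii give no new balls. For each $r$, we build the ordering one point at a time, always minimizing the conditional
expectation of $T$. We then keep the outcome with the smallest $T$.

To compute the conditional expectations, fix an edge $(u,v)$ and let $B_u$ and $B_v$ be the $d'$-balls of radius $r$
around its endpoints. If the prefix chosen so far meets $B_u\cup B_v$, it already determines whether $\cP(u)=\cP(v)$.
Otherwise, this event has conditional probability $|B_u\cap B_v|/|B_u\cup B_v|$. The coefficients of $T$ may first be
rounded up to rationals, by a factor of at most $2$. The outcome then has $T\le24H_n\OPT^q$, so it meets the bound in
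\eqref{eq:ratio} deterministically.

\section{Rounding without Contraction}\label{app:plain}

The estimate of Section~\ref{sec:proof}, combined with the boundary count of \citet{KMZ19}, shows that a single CKR
partition of $x$ itself already attains their ratio in expectation.

For this appendix, set $\eps=1/(2\sqrt{nH_n})<1/2$. Let $N$ be the number of vertices $v$ for which $\Ball(v,\eps)$ is
split. The proof of Lemma~\ref{lem:ckr} applies word for word to any nonempty set $S$, so $\bE[N]\le8H_n\eps n$. Thus
$K=N+1/\eps$ satisfies $\bE[K]\le6\sqrt{nH_n}$.

A disagreeing negative edge now has $c_{uv}\ge1/2$. Hence \eqref{eq:edge} and \eqref{eq:T} still hold, and every
$v\in D_u$ with $c_{uv}\le\eps$ is counted by $N$. It follows that \eqref{eq:count} and \eqref{eq:linear} hold with the
random number $K$ in place of $25\sqrt n$. By H\"older's inequality for expectations and \eqref{eq:relax},
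$$\bE\big[\|\disagree(\cP)\|_q\big]\le\bE\big[K^{1-\frac1q}T^{\frac1q}\big]\le
\bE[K]^{1-\frac1q}\,\bE[T]^{\frac1q}\le12\,n^{\frac12-\frac1{2q}}H_n^{\frac12+\frac1{2q}}\cdot\OPT.$$

\end{document}
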